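\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\MC}[1]{\mbox{{\sc Max} $#1$-{\sc CSP}$_d$}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NP}{\mathbf{NP}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{The subexponential approximability of many-valued {\sc Max CSP}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \MC{k} consists of weighted constraints of arity at most $k$ on $n$ variables with $d$ possible values, and the task is to satisfy as much weight as possible. For fixed $k$ and large $d$, the best performance ratio attainable in polynomial time is $d^{k-1-o(1)}$, unless $\mathbf{P}=\NP$. We show that, for every $k\ge 2$, this threshold can be beaten by a power of $d$ in subexponential time. Our algorithm has performance ratio $O(d^{k-4/3})$ and runs in time $\exp(O(n^{\tau}))$ for some $\tau=\tau(d)<1$. Moreover, every $\tau>0$, however small, suffices for a ratio $O(d^{k-1-\epsilon})$ with $\epsilon=\Omega(\tau/\log(2/\tau))$. These guarantees hold on all instances, with no assumption on the predicates, the incidence graph or the size of the optimum. It follows that, under the Exponential Time Hypothesis, a $k$-query PCP whose ratio of completeness to soundness approaches $d^{k-1}$ cannot have almost linear length, or even length bounded by a polynomial of fixed degree. The main tool is a spectral algorithm that finds a dense subgraph containing at most one vertex from each class of a given partition.
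\end{abstract}

\section{Introduction and Related Work}

In a maximum constraint satisfaction problem, values from a finite domain have to be assigned to variables so that the satisfied constraints have the largest possible weight. Much of what is known about the limits of approximation was first proved for such problems. This paper is about how those limits depend on the size of the domain and on the time available. Throughout, $D$ is a set of $d\ge2$ values.

\begin{definition}
An instance $I$ of \MC{k} consists of a set $V$ of $n$ variables and a finite collection of constraints $f(u_1,\ldots,u_r)$. Here $r\le k$, the $u_i$ are variables, $f:D^r\to\{0,1\}$ is an arbitrary predicate, and each constraint has a positive rational weight. The \emph{value} $\val(x)$ of an assignment $x:V\to D$ is the total weight of the constraints that it satisfies. The largest value is denoted by $\Opt(I)$.
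\end{definition}

Every problem {\sc Max CSP}$(\mathcal F)$, in which the predicates come from a fixed finite set $\mathcal F$, is a special case of some \MC{k}. Creignou~\cite{Cre} proved that the Boolean problems {\sc Max CSP}$(\mathcal F)$ are either solvable in polynomial time or $\mathbf{APX}$-complete. Jonsson, Klasson and Krokhin~\cite{JKK} did the same for three values. They named two directions for further work: larger domains, and more precise approximability bounds for non-Boolean problems. The exactly solvable cases on all finite domains were later identified by Thapper and \v{Z}ivn\'y~\cite{TZ}. Raghavendra~\cite{Rag} showed that a semidefinite relaxation gives the best polynomial-time ratio for every $\mathcal F$ under the Unique Games Conjecture, a proof of which has recently been announced~\cite{UGT}.

The polynomial-time approximability of \MC{k} for large $d$ is also well understood. A performance ratio $O(d^{k-1}/\log d)$ is attainable for each fixed $k$. This is due to Kindler, Kolla and Trevisan~\cite{KKT} for $k=2$ and to Manurangsi, Nakkiran and Trevisan~\cite{MNT} in general; see~\cite{MM} for large $k$. In the other direction, Minzer and Zheng~\cite{MZ2,MZk}, improving on Chan~\cite{Chan}, proved that the ratio $d^{k-1-\epsilon}$ is $\NP$-hard for every $\epsilon>0$ and all sufficiently large $d$.

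However, $\NP$-hardness does not say how much time is needed beyond the threshold. For {\sc Max 3-Sat} the answer is essentially exponential time. By the work of H\aa stad~\cite{Has} and of Moshkovitz and Raz~\cite{MR}, any fixed improvement on a random assignment takes time $\exp(n^{1-o(1)})$ under the Exponential Time Hypothesis. Unique games behave differently, since Arora, Barak and Steurer~\cite{ABS} gave a subexponential algorithm for them. It is natural to ask on which side the general problem lies.

\begin{problem}\label{prob}
Can \MC{k} be approximated within $d^{k-1-\epsilon}$, for some $\epsilon>0$ independent of $d$, in time $\exp(n^\tau)$ with $\tau<1$?
\end{problem}

We answer this question affirmatively for every arity $k\ge2$ and every $\tau>0$. For each real $a>1$, we obtain
\[
\mbox{performance ratio } O\bigl(d^{\,k-1-\frac{1}{2a+1}}\bigr)
\quad\mbox{in time}\quad
\exp\bigl(O(n^{(1+\ln a)/a})\bigr),
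\]
where the constant in the ratio does not depend on $d$. Taking $a$ close to $1$ gives the ratio $O(d^{k-4/3})$ in subexponential time. For binary constraints this is $O(d^{2/3})$, against $O(d/\log d)$ in polynomial time. So there is a polynomially wide range of performance ratios that are $\NP$-hard and yet attainable in subexponential time. The algorithm also forces any reduction that proves hardness in this range to have a polynomial blow-up, whose degree tends to infinity as the ratio approaches $d^{k-1}$.

The closest earlier work is that of Arora, Barak and Steurer~\cite{ABS} and of Steurer~\cite{Ste}. Steurer extended the subexponential algorithm from unique games to games whose constraints are many-to-one maps with fibres of bounded size. For this purpose he proved a local Cheeger inequality and a decomposition theorem that keep only a small fraction of the edges. We take our overall plan from these papers: either a graph has few large eigenvalues, and their eigenspace can be searched exhaustively as in~\cite{Kol}, or it has a small dense part. The link between the dimension of an eigenspace and the presence of concentrated vectors in it also appears in~\cite{BBH}. Other subexponential algorithms for {\sc Max CSP} need the instance to have many constraints~\cite{FLP}, or show that linear programs give nontrivial approximations~\cite{HST}.

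The algorithms of~\cite{ABS,Ste} are designed for special constraints and for instances in which a substantial fraction of the constraints can be satisfied. A performance ratio for \MC{2} must also cover instances whose optimum is a $1/d$ or even a $1/d^2$ fraction of the total weight. Keeping a fair share of the constraints is then not enough, because we do not know which constraints matter. We therefore work in the graph whose nodes are the pairs (variable, value). We decompose \emph{all} edges of this graph into overlapping pieces, in a way that respects every assignment at once. A good partial assignment found in one piece is then used as a step of a local search. To keep track of the exponents, we also need a quantitative relation between the number of large eigenvalues and the size and density of the pieces (Lemma~\ref{high}).

We do not determine the best exponent attainable in subexponential time. Our result is asymptotic in $d$, and it gives no improvement for small domains such as the three-element one.

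Section~\ref{prelim} collects the definitions and some elementary tools. The main theorem is stated and proved in Section~\ref{main}, and Section~\ref{concl} discusses what remains open.

\section{Preliminaries}\label{prelim}

We first fix the terminology of approximation and reduce to binary constraints. We then introduce the graphs on which the algorithm operates.

\subsection{Approximability}

\subsubsection{Definitions}

\begin{definition}[performance ratio]
An algorithm has \emph{performance ratio} $r\ge1$ if, on every instance $I$, it returns an assignment of value at least $\Opt(I)/r$.
\end{definition}

The parameters $k$, $d$ and $a$ are fixed, and constants in running times may depend on them. We omit factors polynomial in the input length from exponential time bounds. For $a>1$, put
\[
\tau(a)=\frac{1+\ln a}{a}.
\]
This function decreases from $1$ to $0$ on $(1,\infty)$.

For $0<s<c\le1$, the \emph{$(c,s)$-gap problem} for \MC{k} is to distinguish instances with $\Opt(I)\ge cW$ from those with $\Opt(I)\le sW$, where $W$ is the total weight. A reduction to this problem is a $k$-query PCP with alphabet size $d$, completeness $c$ and soundness $s$. Its length is the number of variables.

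We use the \emph{Exponential Time Hypothesis} (ETH) in the following form, which is equivalent to the usual one by~\cite{IPZ}: {\sc 3-Sat} instances with $m$ clauses cannot be decided in time $2^{o(m)}$.

\subsubsection{Reduction techniques}

The following reduction of arity is a variant of Lemma~4 of~\cite{MNT}.

\begin{lemma}\label{arity}
Let $k\ge 2$. Suppose that an algorithm has performance ratio $r$ on those instances of \MC{2} in which every constraint has two distinct variables. Then polynomially many calls to it, on at most $n$ variables each, give the performance ratio $2\cdot4^k d^{k-2}r$ for \MC{k}.
\end{lemma}

\begin{proof}
Constraints with at most one distinct variable can be optimized exactly, one variable at a time. Taking the better of this solution and the output of the algorithm on the other constraints gives the ratio $2r$ for all of \MC{2}.

Now let $I$ be an instance of \MC{k}. Let $d'$ be the least power of two with $d'\ge d$. Give the variables $k$-wise independent uniform symbols from a set of size $2d'$ containing $D$. Polynomials of degree less than $k$ over a field of characteristic two provide a sample space of polynomial size. A variable whose symbol lies in $D$ is fixed to that value, and the other variables are called free. The constraints with at most two free variables form an instance $I'$ of \MC{2}.

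Consider a constraint satisfied by an optimal assignment $x$ of $I$. Mark two of its variables, or all of them if it has fewer than two. With probability at least $4^{-k}d^{2-k}$, the marked variables are free and the others are fixed as in $x$. Hence $\Opt(I')\ge4^{-k}d^{2-k}\Opt(I)$ at some point of the sample space. We try every point.
\end{proof}

\subsection{Label graphs}

\begin{definition}
A \emph{label graph} $G$ consists of
\begin{itemize}
\item a finite set $N$ of \emph{nodes}, partitioned into \emph{cells};
\item symmetric weights $w(i,j)\ge0$, which vanish when $i$ and $j$ lie in the same cell;
\item a \emph{measure} $\nu$ on $N$ such that $\nu(i)>0$ and $\nu(i)\ge\sum_j w(i,j)$ for all $i$.
\end{itemize}
The \emph{spread} of $G$ is $M(G)=\nu(N)/\min_i\nu(i)$.
\end{definition}

Note that $|N|\le M(G)$. An \emph{edge} is a pair of nodes of positive weight. For $X\subseteq N$, we write $w(X)$ for the total weight of the edges inside $X$. We put $\deg_X(i)=\sum_{j\in X}w(i,j)$ and $\deg=\deg_N$.

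\begin{definition}
A \emph{selection} is a set $X\subseteq N$ with at most one node in each cell. The \emph{density} of a non-empty selection is $w(X)/\nu(X)$. A \emph{fractional selection} is a function $p:N\to[0,1]$ whose sum on each cell is at most $1$.
\end{definition}

\begin{example}\label{labelex}
Consider an instance of \MC{2} in which every constraint has two distinct variables. Take $N=V\times D$, with one cell $\{u\}\times D$ for each variable $u$. Let $w((u,b),(v,c))$ be the total weight of the constraints on $u$ and $v$ that are satisfied by $u=b$, $v=c$. Selections are then partial assignments, and $w(X)=\val(X)$ when $X$ is a full assignment. We will choose the measure in Subsection~\ref{last}.
\end{example}

For functions $p,q$ on $N$, write $\nu(p)=\sum_i\nu(i)p(i)$ and $w(p,q)=\sum_{i,j}w(i,j)p(i)q(j)$, where the sum is over ordered pairs. Thus $w(X)=\frac12w(\one_X,\one_X)$.

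\begin{lemma}\label{mix}
Given fractional selections $p,q$ and a number $\theta\ge0$, one can find in polynomial time a selection $Z$ with
\[
w(Z)-\theta\nu(Z)\ \ge\ \tfrac14w(p,q)-\tfrac\theta2\bigl(\nu(p)+\nu(q)\bigr).
\]
\end{lemma}

\begin{proof}
Put $r=(p+q)/2$. Independently in each cell, choose the node $i$ with probability $r(i)$, and choose no node with the remaining probability. The expected weight is $\frac12w(r,r)\ge\frac14w(p,q)$, and the expected measure is $\nu(r)$. Apply the method of conditional expectations.
\end{proof}

The next lemma shows that it is enough to find a fractional selection that is well connected to an \emph{unknown} selection.

\begin{lemma}\label{respond}
Let $p$ be a fractional selection and let $\zeta>0$. Suppose that some non-empty selection $X$ satisfies $\nu(p)\le\nu(X)$ and $w(\one_X,p)\ge\zeta\nu(X)$. Given $p$ and $\zeta$, one can find in polynomial time a selection of density at least $\zeta/5$.
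\end{lemma}

\begin{proof}
Put $b(i)=\sum_jw(i,j)p(j)-\frac\zeta2\nu(i)$. From each cell take a node that maximizes $b$, provided that this maximum is positive. The resulting selection $Y$ satisfies
\[
w(\one_Y,p)-\tfrac\zeta2\nu(Y)=\sum_{i\in Y}b(i)\ge\sum_{i\in X}b(i)\ge\tfrac\zeta2\nu(X).
\]
So $Y$ is non-empty, and $w(\one_Y,p)\ge\frac\zeta2\sigma$, where $\sigma=\nu(p)+\nu(Y)>0$. Apply Lemma~\ref{mix} with $q=\one_Y$ and $\theta=\zeta/5$. It gives a selection $Z$ with $w(Z)-\theta\nu(Z)\ge\zeta\sigma(\frac18-\frac1{10})>0$.
\end{proof}

We equip $\mathbb R^N$ with the inner product $\langle f,g\rangle=\sum_i\nu(i)f(i)g(i)$ and the corresponding norm. Define
\[
(Af)(i)=\frac1{\nu(i)}\sum_jw(i,j)f(j).
\]
The operator $A$ is self-adjoint. Since $\deg\le\nu$, we have $\max|Af|\le\max|f|$, so all eigenvalues of $A$ lie in $[-1,1]$. For $\lambda>0$, let $E_\lambda$ be the span of the eigenvectors with eigenvalue at least $\lambda$, and put $\rk_\lambda(G)=\dim E_\lambda$.

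\begin{definition}
An \emph{$\eta$-cluster} is a non-empty set $C\subseteq N$ such that $\deg_C(i)\ge\eta\nu(i)$ for every $i\in C$.
\end{definition}

A cluster need not be a selection. To look for an $\eta$-cluster inside a set $U$, we repeatedly remove a node $i$ whose degree in the remaining set is less than $\eta\nu(i)$. If anything is left at the end, it is an $\eta$-cluster. If not, the following Cheeger-type bound applies.

\begin{lemma}\label{peel}
If $U$ contains no $\eta$-cluster, then $\|\one_U\,Ag\|\le2\sqrt\eta\,\|g\|$ for every $g$ supported on $U$.
\end{lemma}

\begin{proof}
Order $U$ by time of removal, so that $\sum_{j>i}w(i,j)<\eta\nu(i)$ for each $i\in U$. Let $f$ and $g$ be supported on $U$. By the Cauchy--Schwarz inequality,
\[
\sum_{i<j}w(i,j)|f(i)g(j)|
\le\Bigl(\sum_{i<j}w(i,j)f(i)^2\Bigr)^{1/2}\Bigl(\sum_{i<j}w(i,j)g(j)^2\Bigr)^{1/2}
\le\sqrt\eta\,\|f\|\,\|g\|.
\]
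The same bound holds with $f$ and $g$ exchanged. Adding the two gives $|\langle f,Ag\rangle|\le2\sqrt\eta\,\|f\|\,\|g\|$. Now take $f=\one_U\,Ag$.
\end{proof}

\begin{remark}
As is customary for spectral algorithms, we describe the computations in exact real arithmetic, including the diagonalization of $A$. After scaling so that $\nu(N)=1$, the estimates below tolerate additive errors that are inverse polynomial in the spread, at the cost of changing absolute constants. Polynomially many bits of precision therefore suffice.
\end{remark}

\section{Main result}\label{main}

\begin{theorem}\label{mainthm}
Let $k\ge2$, $d\ge2$ and $a>1$. There is a deterministic algorithm for \MC{k} that runs in time $\exp(O(n^{\tau(a)}))$ and has performance ratio at most
\[
4^k\,2^{Ca^2}\,d^{\,k-1-\frac1{2a+1}},
\]
where $C$ is an absolute constant.
\end{theorem}

Before the proof, we record the two ends of this trade-off and the consequence for PCPs.

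\begin{corollary}\label{ends}
Fix $k\ge2$. In the following ratios, the implied constants do not depend on $d$.
\begin{enumerate}
\item \MC{k} can be approximated within $O(d^{k-4/3})$ in time $\exp(O(n^{\tau}))$, where $\tau=1-1/(8\log_2^2d)$.
\item For every $\tau\in(0,1)$, \MC{k} can be approximated within $O(d^{k-1-\epsilon})$ in time $\exp(O(n^\tau))$, where $\epsilon=\Omega(\tau/\log(2/\tau))$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, take $a=1+x$ with $x=1/\log_2d\le1$. Then $\frac1{2a+1}\ge\frac13-\frac{2x}9$ and $d^x=2$. Also $\tau(a)=1-\frac{x-\ln(1+x)}{1+x}\le1-\frac{x^2}8$. For the second part, solve $\tau(a)=\tau$. The solution satisfies $a=O(\tau^{-1}\log(2/\tau))$.
\end{proof}

\begin{corollary}\label{pcp}
Assume ETH. Let $k\ge2$, $0<\epsilon<1/3$ and $1<a<\frac{1-\epsilon}{2\epsilon}$. Let $d$ be sufficiently large in terms of these parameters, and let $c/s\ge d^{k-1-\epsilon}$. Suppose that a polynomial-time reduction maps {\sc 3-Sat} instances with $m$ clauses to instances of the $(c,s)$-gap problem for \MC{k} with $O(m^\beta)$ variables. Then
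\[
\beta\ \ge\ \frac a{1+\ln a}\ >\ 1 .
\]
In particular, $\beta=\Omega\bigl(1/(\epsilon\log(1/\epsilon))\bigr)$ for large $d$.
\end{corollary}

\begin{proof}
We have $\frac1{2a+1}>\epsilon$. For large $d$, the ratio in Theorem~\ref{mainthm} is therefore smaller than $c/s$, and the algorithm decides the gap problem. Thus {\sc 3-Sat} can be decided in time $\exp(O(m^{\beta\tau(a)}))$, and ETH gives $\beta\tau(a)\ge1$.
\end{proof}

Most of the work goes into the following statement about label graphs.

\begin{proposition}\label{select}
For every $a>1$ there is a constant $c_a=2^{-O(a^2)}$ such that the following holds for each fixed $\phi\in(0,1]$. Given a number $M$ and a label graph of spread at most $M$ that has a selection of density at least $\phi$, one can find a selection of density at least $c_a\phi^{2a+1}$ in time $\exp(O(M^{\tau(a)}))$.
\end{proposition}

The proof of Theorem~\ref{mainthm} has four parts. Subsection~\ref{lowsec} finds a dense selection when there are few large eigenvalues. Subsection~\ref{highsec} finds a small cluster when there are many. These are combined in Subsection~\ref{recsec} to prove Proposition~\ref{select}, and Subsection~\ref{last} turns dense selections into a good assignment.

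\subsection{When there are few large eigenvalues}\label{lowsec}

A search through the top eigenspace finds a vector that is correlated with the unknown selection. This vector may be large on many nodes of the same cell. We resolve such conflicts in favour of the nodes of larger measure.

\begin{lemma}\label{low}
Let $0<\psi\le1$, and suppose that $G$ has a selection of density at least $\psi$. Then a selection of density at least $\psi^3/720$ can be found in time $(2/\psi)^{O(\rk_\psi(G))}$ times a polynomial in the input length.
\end{lemma}

\begin{proof}
Let $X$ be a selection of density at least $\psi$. Removing a node $i$ with $\deg_X(i)<\psi\nu(i)$ strictly increases $w(X)-\psi\nu(X)$, so such removals never make $X$ empty. We may therefore assume that
\begin{equation}\label{mindeg}
\deg_X(i)\ge\psi\nu(i)\qquad\mbox{for all }i\in X.
\end{equation}
Put $m=\nu(X)=\|\one_X\|^2$, and let $g$ be the orthogonal projection of $\one_X$ onto $E_\psi$. Then
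\[
2\psi m\le2w(X)=\langle\one_X,A\one_X\rangle\le\|g\|^2+\psi m,
\]
so $\|g\|^2\ge\psi m$. The vector $f^*=\frac14\sqrt{\psi m}\;g/\|g\|$ lies in $E_\psi$ and satisfies $\langle f^*,\one_X\rangle\ge\psi m/4$.

The algorithm runs through the radii $r=2^t\sqrt{\min_i\nu(i)}$, $t=0,1,\ldots$, with $r\le\sqrt{\nu(N)}$. For each of them, it runs through a $(\psi r/16)$-net of the ball of radius $r$ in $E_\psi$. A cubic grid gives such a net with $(2/\psi)^{O(\dim E_\psi)}$ points. One of the radii satisfies $r\le\sqrt m<2r$. Hence the algorithm meets a vector $f$ with $\|f-f^*\|\le\psi\sqrt m/16$. For this vector,
\begin{equation}\label{netvec}
\langle f,\one_X\rangle\ge\tfrac3{16}\psi m,
\qquad
\|f\|^2\le\bigl(\tfrac5{16}\bigr)^2\psi m\le\tfrac1{10}\psi m .
\end{equation}

Order each cell by non-increasing measure. Write $j\preceq i$ if $j$ lies in the cell of $i$ and is equal to $i$ or precedes it. Define
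\[
p(i)=\begin{cases}f(i)^2&\mbox{if }\sum_{j\preceq i}f(j)^2\le1,\\ 0&\mbox{otherwise.}\end{cases}
\]
Then $p$ is a fractional selection, and $\nu(p)\le\|f\|^2\le m$.

Let $B$ be the set of nodes of $X$ for which the second case applies. For $i\in B$ we have
\[
\nu(i)<\nu(i)\sum_{j\preceq i}f(j)^2\le\sum_{j\preceq i}\nu(j)f(j)^2 .
\]
The nodes of $B$ lie in distinct cells, so summing gives $\nu(B)\le\|f\|^2$. Consequently $\langle f,\one_B\rangle\le\|f\|\sqrt{\nu(B)}\le\|f\|^2$. By~(\ref{netvec}),
\[
\langle f,\one_{X\setminus B}\rangle\ge\bigl(\tfrac3{16}-\tfrac1{10}\bigr)\psi m\ge\tfrac1{12}\psi m .
\]
The Cauchy--Schwarz inequality now gives $\sum_{i\in X\setminus B}\nu(i)p(i)\ge\psi^2m/144$. Together with~(\ref{mindeg}), this shows that
\[
w(\one_X,p)\ge\sum_{i\in X\setminus B}\deg_X(i)\,p(i)\ge\frac{\psi^3}{144}\,m .
\]
The algorithm forms $p$ for every vector in the nets, applies Lemma~\ref{respond} with $\zeta=\psi^3/144$, and returns the densest selection obtained.
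\end{proof}

\subsection{When there are many large eigenvalues}\label{highsec}

The next lemma finds a small cluster. It allows the cluster to be sparser when it is smaller, and the form of this dependence is what makes the losses telescope in Subsection~\ref{recsec}.

\begin{lemma}\label{high}
Let $a>1$, $0<\psi\le1$ and $M>1$. Put
\[
\Lambda=\frac4{\psi^2},\qquad s=\frac{a\ln\Lambda}{\ln M},\qquad R=2\Lambda^{1+\ln a}M^{\tau(a)},
\]
and suppose that $s\le1$. If $M(G)\le M$ and $\rk_\psi(G)>R$, then one can find in time polynomial in the input length and $\log M$ a set $C$ such that
\[
\delta:=\frac{\nu(C)}{\nu(N)}\le M^{-1/a}
\qquad\mbox{and}\qquad
C\mbox{ is a }(\delta^s/8)\mbox{-cluster.}
\]
\end{lemma}

\begin{proof}
Scale $w$ and $\nu$ so that $\nu(N)=1$. Every node then has measure at least $1/M$. Put
\[
J=\Bigl\lceil\frac{\ln a}{\ln(1+s)}\Bigr\rceil,\qquad \rho_j=R\Lambda^{-j}\quad(0\le j\le J).
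\]
Since $1/\ln(1+s)\le1+1/s$ and $\Lambda^{1/s}=M^{1/a}$, we have $\Lambda^J\le\Lambda^{1+\ln a}M^{(\ln a)/a}$. Hence
\begin{equation}\label{rho}
\rho_j\ge2M^{1/a}\qquad(0\le j\le J).
\end{equation}

Let $e_1,\ldots,e_r$ be an orthonormal basis of $E_\psi$. As $\sum_i\nu(i)\sum_te_t(i)^2=r>R$, some node $u$ has $\sum_te_t(u)^2>R$. Let $f_0$ be the unit vector in the direction of $\sum_te_t(u)e_t$. Then $f_0(u)^2=\sum_te_t(u)^2>\rho_0$.

The operator $A$ is invertible on $E_\psi$, and its inverse there has norm at most $1/\psi$. Using this inverse, define
\[
f_{j+1}=\frac{A^{-1}f_j}{\|A^{-1}f_j\|},\qquad
S_j=\{i: f_j(i)^2\ge\rho_j\},\qquad
\delta_j=\frac{\|\one_{S_j}f_j\|^2}{\rho_j}.
\]
By these definitions and~(\ref{rho}),
\begin{equation}\label{delta}
\nu(S_j)\le\delta_j\le\frac1{\rho_j}\le\tfrac12M^{-1/a},
\qquad\mbox{and}\qquad
\delta_0\ge\nu(u)\ge\frac1M .
\end{equation}

For $j=0,\ldots,J-1$ in turn, put $\bar\delta=\max(\delta_j,\delta_{j+1})$ and $\eta=\bar\delta^{\,s}/4$. Look for an $\eta$-cluster in $U=S_j\cup S_{j+1}$. If a cluster $C$ is found, then $\delta=\nu(C)\le2\bar\delta\le M^{-1/a}$ and $\eta\ge(\delta/2)^s/4\ge\delta^s/8$, as required. It remains to show that one of these searches succeeds.

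Suppose that $\delta_j>0$ and that the search fails at step $j$. Let $g=A^{-1}f_j$, so that $\|g\|\le1/\psi$. Write $g=g'+g''$, where $g'=\one_{S_{j+1}}g$. At every node,
\[
(g'')^2\le\|g\|^2\rho_{j+1}\le\rho_j/4 .
\]
So $|Ag''|\le\sqrt{\rho_j}/2$ everywhere. On $S_j$ we have $|f_j|\ge\sqrt{\rho_j}$, and $f_j=Ag'+Ag''$. It follows that $|Ag'|\ge|f_j|/2$ on $S_j$. Therefore
\[
\|\one_U\,Ag'\|^2\ge\tfrac14\rho_j\delta_j,
\qquad\mbox{whereas}\qquad
\|g'\|^2=\|g\|^2\rho_{j+1}\delta_{j+1}\le\tfrac14\rho_j\delta_{j+1}.
\]
Lemma~\ref{peel} now gives $\delta_j\le4\eta\,\delta_{j+1}\le\bar\delta^{\,1+s}$. Since $0<\bar\delta<1$, this forces $\delta_j<\bar\delta$. So $\bar\delta=\delta_{j+1}$, and
\[
\delta_{j+1}\ge\delta_j^{1/(1+s)} .
\]
If all $J$ searches failed, we would get $\delta_J\ge M^{-(1+s)^{-J}}\ge M^{-1/a}$. This contradicts~(\ref{delta}).
\end{proof}

\subsection{Dense selections in arbitrary label graphs}\label{recsec}

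\begin{proof}[Proof of Proposition~\ref{select}]
Put $H=\lceil a\rceil+1$ and $\psi=\phi/2^H$. Take $\Lambda$, $s$ and $R$ as in Lemma~\ref{high}, and put $K=8\Lambda^a$. Note that $M^s=\Lambda^a$. The numbers $H$, $\psi$, $\Lambda$ and $K$ do not depend on $M$, and $s\to0$ as $M\to\infty$. So, for all sufficiently large $M$,
\begin{equation}\label{large}
s\le1,\qquad K^s\le2,\qquad M\bigl(KM^{-1/a}\bigr)^H<1 .
\end{equation}
For the remaining values of $M$ the number of nodes is bounded, and we use exhaustive search. We therefore assume~(\ref{large}). In particular, $KM^{-1/a}<1$.

The algorithm is recursive, and all its calls use the same parameters. On a label graph $G$ with weights $w$, measure $\nu$ and spread at most $M$, it proceeds as follows.

\begin{enumerate}
\item If $M(G)\le M^{1/a}$, find a densest selection by exhaustive search and return it.
\item Otherwise, start with the current graph equal to $G$. While the current graph has $\rk_\psi>R$, find a cluster $C$ in it by Lemma~\ref{high}. Form a new label graph, called a \emph{piece}. Its nodes are those of $C$, with the cells inherited from $G$. Its edges are the current edges inside $C$, and the measure of each node is its degree in these edges. Then delete these edges from the current graph, keeping all nodes and the measure $\nu$.
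\item Let $G_1,\ldots,G_t$ be the pieces, and let $G_0$ be the graph that remains. Run the algorithm of Lemma~\ref{low} on $G_0$, and make a recursive call on each piece. Among the selections obtained, return one that has the largest density in $G$.
\end{enumerate}

\medskip\noindent\emph{Running time.}
Let $G_l$ be a piece, with weights $w_l$, measure $\nu_l$ and node set $C_l$. Put $\delta_l=\nu(C_l)/\nu(N)$. By Lemma~\ref{high},
\begin{equation}\label{piece}
\tfrac18\delta_l^{\,s}\,\nu(i)\le\nu_l(i)\le\nu(i)\qquad(i\in C_l).
\end{equation}
Since $\delta_l\ge1/M$, we have $\delta_l^{\,s}/8\ge1/K$. Hence
\begin{equation}\label{shrink}
M(G_l)\le K\delta_l\,M(G)\le KM^{-1/a}M(G).
\end{equation}
So every piece has spread at most $M$. A spread is never less than $1$. By~(\ref{large}), it follows that every call has depth at most $H-1$, where the initial call has depth $0$.

Each piece removes at least one edge, so $t\le M^2$, and there are at most $M^{O(H)}$ calls. Step~1 takes time $\exp(O(M^{1/a}))$, and $1/a\le\tau(a)$. The application of Lemma~\ref{low} takes time $\exp(O(R))=\exp(O(M^{\tau(a)}))$. This proves the time bound.

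\medskip\noindent\emph{Density.}
We prove the following claim by downward induction on $j$. If a call at depth $j$ is made on a graph $G$ that has a selection of density at least $\phi_j=\phi/2^j$, then it returns a selection of density at least
\[
\gamma_j(G)=\frac{\psi\,M(G)^{-s}}{180\cdot16^{H-1-j}} .
\]
This is clear if the call ends in Step~1. Otherwise, let $X$ be a selection with $w(X)\ge\phi_j\nu(X)$. The graphs $G_0,G_1,\ldots,G_t$ partition the edges of $G$. We consider two cases.

\medskip\noindent\underline{Case 1.} At least half of $w(X)$ lies in $G_0$.

Then $X$ has density at least $\phi_{j+1}\ge\psi$ in $G_0$. Lemma~\ref{low} gives a selection of density at least $\psi^3/720=\psi/(180\Lambda)$ in $G_0$, and hence in $G$. As $M(G)>M^{1/a}$, we have $M(G)^s\ge\Lambda$. So this density is at least $\gamma_j(G)$.

\medskip\noindent\underline{Case 2.} More than half of $w(X)$ lies in the pieces.

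The measure of a node in a piece is its degree there, and the pieces are edge-disjoint. So $\sum_{l:\,i\in C_l}\nu_l(i)\le\deg(i)\le\nu(i)$ for every node $i$. Therefore
\[
\sum_{l=1}^tw_l(X\cap C_l)\ >\ \phi_{j+1}\,\nu(X)\ \ge\ \phi_{j+1}\sum_{l=1}^t\nu_l(X\cap C_l).
\]
For some $l$, the set $X\cap C_l$ is thus a non-empty selection of density at least $\phi_{j+1}$ in $G_l$. By induction, the call on $G_l$ returns a selection of density at least $\gamma_{j+1}(G_l)$ in $G_l$. By~(\ref{piece}), (\ref{shrink}) and~(\ref{large}), its density in $G$ is at least
\[
\frac{\delta_l^{\,s}}8\,\gamma_{j+1}(G_l)
\ \ge\ \frac{\delta_l^{\,s}}8\cdot\frac{\psi\,\bigl(K\delta_lM(G)\bigr)^{-s}}{180\cdot16^{H-2-j}}
\ \ge\ \gamma_j(G).
\]
This proves the claim.

\medskip
For the initial call we have $M(G)^{-s}\ge M^{-s}=\Lambda^{-a}$. The density obtained is therefore at least
\[
\frac{\psi\,\Lambda^{-a}}{180\cdot16^{H-1}}=c_a\,\phi^{2a+1},
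\qquad\mbox{where}\quad
c_a=\frac{2^{-H(2a+1)}}{180\cdot4^a\cdot16^{H-1}} .\qedhere
\]
\end{proof}

\subsection{The last step}\label{last}

Let $I$ be an instance of \MC{2} in which every constraint has two distinct variables. Take the nodes, cells and weights of Example~\ref{labelex}. Put
\[
y_u=\frac1d\max_{b\in D}\deg(u,b),\qquad Y=\sum_{u\in V}y_u .
\]
If $Y=0$, then all assignments have value $0$, so we assume that $Y>0$. Put
\[
\nu_u=d\Bigl(y_u+\frac Yn\Bigr),\qquad T=\sum_{u\in V}\nu_u=2dY .
\]
Then $\nu_u\ge\deg(u,b)$ for all $b$, and $\nu_u\ge T/(2n)$. Also $\Opt(I)\le T/2$.

We use two algorithms. The first is the familiar one that combines random and greedy choices. It performs well when $\Opt(I)$ is small compared with $T$.

\begin{lemma}\label{greedy}
An assignment of value at least $T/(8d)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $p$ be identically $1/d$. Let $q$ be the indicator of a selection that contains a node of largest degree from each cell. Then $w(p,q)=Y$. Lemma~\ref{mix} with $\theta=0$ gives a selection of weight at least $Y/4=T/(8d)$. Extend it arbitrarily to a full assignment.
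\end{proof}

The second algorithm is a local search. The measure of a node includes a charge for the constraints that would be lost if its variable were changed. With this choice, every sufficiently dense selection is an improving move.

\begin{lemma}\label{search}
Fix $\phi\in(0,1]$ and put $\theta=c_a(\phi/2)^{2a+1}$. If $\Opt(I)\ge\phi T$, then an assignment of value at least $\theta T/2$ can be found in time $\exp(O(n^{\tau(a)}))$.
\end{lemma}

\begin{proof}
Start with any assignment $x$, and suppose that $\val(x)<\theta T/2$. Let $q_u$ be the total weight of the constraints that contain $u$ and are satisfied by $x$. Then $\sum_uq_u=2\val(x)<\theta T$. Give the label graph the measure
\[
\nu(u,b)=\nu_u+q_u/\theta .
\]
Every full assignment has measure at most $2T$. So an optimal assignment is a selection of density at least $\phi/2$. The total measure is at most $2dT$, and each node has measure at least $T/(2n)$. So the spread is at most $4dn$.

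By Proposition~\ref{select}, we can find a selection $Z$ of density at least $\theta$ in time $\exp(O(n^{\tau(a)}))$. If $U\ne\emptyset$ is the set of variables that occur in $Z$, then
\[
w(Z)\ \ge\ \theta\sum_{u\in U}\nu_u+\sum_{u\in U}q_u .
\]
Overwrite $x$ on $U$ with the values given by $Z$. The previously satisfied constraints that meet $U$ have total weight at most $\sum_{u\in U}q_u$. Those that avoid $U$ remain satisfied. The constraints inside $U$ now contribute $w(Z)$. Hence $\val(x)$ increases by at least $\theta T/(2n)$. After at most $n$ repetitions we have $\val(x)\ge\theta T/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We first treat an instance $I$ as above. Put $t=d^{-1/(2a+1)}$. Run the algorithm of Lemma~\ref{greedy}. Also run the algorithm of Lemma~\ref{search} for every $\phi\in\{\frac12,\frac14,\ldots\}$ with $\phi\ge t/2$, stopping a run as soon as it fails to make the promised progress. Return the best assignment found.

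If $\Opt(I)\le tT$, then Lemma~\ref{greedy} already gives the ratio $8dt=8d^{2a/(2a+1)}$.

If $\Opt(I)>tT$, then one of the values of $\phi$ that we try satisfies $\phi T\le\Opt(I)<2\phi T$. For this $\phi$, Lemma~\ref{search} gives an assignment of value at least
\[
\frac{c_a}2\Bigl(\frac\phi2\Bigr)^{2a+1}T
\ \ge\ \frac{c_a\,\phi^{2a}}{2^{2a+3}}\,\Opt(I)
\ \ge\ \frac{c_a}{2^{4a+3}}\;d^{-2a/(2a+1)}\,\Opt(I).
\]

In both cases the ratio is at most $2^{O(a^2)}d^{\,1-\frac1{2a+1}}$, and the running time is $\exp(O(n^{\tau(a)}))$. Lemma~\ref{arity} extends this to \MC{k} at the cost of a factor $2\cdot4^kd^{k-2}$ in the ratio and a polynomial factor in the time.
\end{proof}

\section{Conclusion}\label{concl}

For large domains, the threshold $d^{k-1}$ marks the end of polynomial-time approximation for \MC{k}, but it does not mark the beginning of exponential time. Time $\exp(n^\tau)$ buys a power of $d$ for every $\tau>0$, and subexponential time buys at least a factor of order $d^{1/3}$. Accordingly, under ETH, the optimal hardness results of~\cite{MZ2,MZk} cannot be proved by reductions of almost linear size.

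The main open question is the best exponent attainable in subexponential time. There is evidence that not much room is left. For $k\ge3$ and primes $d\ge k$, random instances built from a two-dimensional Reed--Solomon code have optimum about $d^{2-k}$ times their total weight. They nevertheless appear satisfiable to linearly many rounds of the Lasserre hierarchy~\cite{Tul,Chan}. This suggests that the exponent lies between $k-2$ and our $k-4/3$. For $k=2$, the constraint-versus-variable form of such instances suggests that it lies between $1/2$ and our $2/3$. For binary constraints, the gap corresponds to one factor of $\phi$ in Proposition~\ref{select}: replacing $\phi^{2a+1}$ by $\phi^{2a}$ would give the exponent $1-\frac1{2a}$, which tends to $1/2$ as $a\to1$.

It would also be interesting to answer the analogue of Problem~\ref{prob} for individual problems {\sc Max CSP}$(\mathcal F)$ on small domains. In particular, we do not know whether subexponential time improves the best performance ratio for the two basic hard problems of~\cite{JKK}, namely {\sc Max Cut} and {\sc Maximum 3-colourable Subgraph}.

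\end{document}
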